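\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\s}{\mathrm{S}}
\newcommand{\hz}{\mathrm{H}\mathbb{Z}/2}
\newcommand{\mgl}{\mathrm{MGL}}
\newcommand{\mbp}{\mathrm{MBP}}
\newcommand{\bp}{\mathrm{BP}}
\newcommand{\com}{\text{-}\mathbf{Comod}}
\newcommand{\mo}{\text{-}\mathbf{Mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator*{\hl}{holim}

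\title{\textsc{Isotropic cellular spectra without spectral sequences}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Tanania proved that, over a flexible field, the bounded $\hz$-complete isotropic cellular spectra form the bounded derived category of comodules over the dual Steenrod algebra. We give a short proof, starting as he does from Vishik's computation of the isotropic cohomology of a point. For spectra with bounded Brown-Peterson homology, completeness turns out to be a vanishing condition on homotopy groups. The category in question is therefore the bounded part of a $t$-structure that exists for formal reasons, and every comodule is realised by a single kernel in its heart. No spectral sequence is used.
\end{abstract}

\section{Introduction}

Isotropic localisation removes from a motivic category all varieties without closed points of odd degree. Over a flexible field, little of the arithmetic of the field survives. Vishik \cite{V} showed that the mod 2 cohomology of a point becomes an exterior algebra which does not depend on the field. Tanania \cite{T1} carried the construction over to motivic spectra, and found that the homotopy groups of the completed isotropic sphere are the cohomology of the Steenrod algebra. In \cite{T2} he explained this by an equivalence of categories, parallel to the theorem of Gheorghe, Wang and Xu \cite{GWX} on the cofibre of $\tau$. The purpose of this paper is to give a simpler proof of that equivalence, which reads as follows.

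\begin{thm}[Tanania]\label{intro}
For every flexible field $k$ with $\mathrm{char}(k)\neq 2$, there is a $t$-exact equivalence of stable $\infty$-categories
$$\D^b(\A_*\com_*)\xrightarrow{\cong}\X\mo^b_{cell,\hz}.$$
Here $\A_*$ is the classical mod 2 dual Steenrod algebra and $\X$ is the isotropic sphere. The target consists of the $\hz$-complete cellular $\X$-modules whose $\mbp$-homology occupies finitely many Chow-Novikov degrees (Definition \ref{dc}).
\end{thm}

The proof in \cite{T2} has two halves. The first computes the homotopy groups of $\X\wedge\mbp$ and of $\X\wedge\mbp\wedge\mbp$. It uses the isotropic Steenrod algebra, an isotropic Adams spectral sequence and a change of rings theorem from \cite{T1}. The second half follows \cite{GWX}. It puts an $E_\infty$-structure on $\X\wedge\mbp$, classifies the cellular modules over it, and sets up an Adams-Novikov spectral sequence. That spectral sequence is then used to realise finite comodules cell by cell, to show that filtered colimits of the realisations are complete, and to verify the axioms of a $t$-structure. In his later work over the real numbers \cite{T3}, Tanania shortened the first half: the classes $v_i$ vanish isotropically, so the Hopkins-Morel-Hoyois theorem splits isotropic motivic cohomology into copies of isotropic $\mbp$. The second half there still follows \cite{GWX}.

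Our main simplification concerns the second half. We start from the $t$-structure on all cellular $\X$-modules generated by the spheres $\Sigma^{2q,q}\X$. The Schubert cells of Grassmannians show that each step of the $\mbp$-Adams tower of a bounded above object lowers the bound by one. Such an object is thus automatically complete, and it follows that the target of Theorem \ref{intro} is exactly the bounded part of this $t$-structure. In particular, we have an abelian heart before any comodule has been realised. An arbitrary comodule is then obtained as the kernel of a map between two wedges of shifts of $\X\wedge\mbp$. None of the steps of the second half listed above is needed. We conclude, as \cite{GWX} and \cite{T2} do, with Lurie's recognition criterion.

For the first half we follow the splitting idea of \cite{T3}. Its input, the vanishing of the $v_i$, is known from the cobordism classes of norm varieties (see \cite[Example 7.7]{DV} and \cite[Observation 3.6]{V2}). We obtain it directly, from the triviality of $\mathcal O(2)$ on the complement of an anisotropic quadric. This imitates Quillen's treatment of unoriented cobordism \cite{Q}. A dimension count against Vishik's theorem finishes the computation. This route uses the Hopkins-Morel-Hoyois theorem, which \cite{T2} invokes only after its main theorem.

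The $t$-structure we use is the cellular isotropic version of the Chow $t$-structure of Bachmann, Kong, Wang and Xu \cite{BKWX}. The ideas of controlling it through the cells of $\mgl$ and of describing its heart by descent are theirs, although we use none of their theorems. It also appears in \cite[Proposition 7.1]{T2}, in an argument due to Bachmann, where it serves only to produce the $E_\infty$-structure.\\

\textbf{Outline.} Section 2 lists the notation. Section 3 contains the definitions and Vishik's theorem, which is the only isotropic computation we quote. In Section 4 we determine the coefficients and the cooperations of $\X\wedge\mbp$. Section 5 relates completeness to the $t$-structure, and Section 6 proves Theorem \ref{intro}.

\section{Notation}

The following symbols keep their meaning throughout.

\begin{center}
\begin{tabular}{c|l}
$k$ & flexible field $k_0(u_1,u_2,\dots)$, of characteristic not 2\\
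$\SH(k)$, $\s$ & stable $\infty$-category of motivic spectra and its unit\\
$[-,-]$, $\pi_{**}$ & homotopy classes of maps, bigraded homotopy groups\\
$\hz$ & spectrum representing mod 2 motivic cohomology\\
$\mgl$, $\mbp$ & algebraic cobordism, its Brown-Peterson summand at 2\\
$\X$ & isotropic sphere spectrum\\
$R$, $E$ & the spectra $\X\wedge\mgl$ and $\X\wedge\mbp$\\
$\C$ & the $\infty$-category $\X\mo_{cell}$ of cellular $\X$-modules\\
$\A_*\com_*$ & $\Z$-graded left comodules over the dual Steenrod algebra
\end{tabular}
\end{center}

Homomorphisms of graded objects preserve degrees, and tensor products are over $\F$. We index $t$-structures homologically. The Chow-Novikov degree of the bidegree $(p,q)$ is $p-2q$. We collect the groups of Chow-Novikov degree $n$ into
$$\pi_{[n]}(Y)=\bigoplus_{q\in\Z}\pi_{2q+n,q}(Y),\qquad \mbp_{[n]}(Y)=\pi_{[n]}(\mbp\wedge Y),$$
both graded by $q$.

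\section{Isotropic spectra and completions}

This section recalls the objects that appear in Theorem \ref{intro}. A field is flexible if it has the form $k_0(u_1,u_2,\dots)$ with the $u_i$ algebraically independent over $k_0$. A variety is anisotropic if all its closed points have even degree.

\begin{dfn}
Let $Q$ be the disjoint union of the connected smooth anisotropic $k$-varieties, and let $\check C(Q)$ be its \v{C}ech nerve. The isotropic sphere is $\X=\Cone(\Sigma^\infty_+\check C(Q)\to\s)$.
\end{dfn}

The map $\s\to\X$ makes $\X$ an idempotent algebra (see \cite[Section 2]{T1}). Hence $\X$-modules, also called isotropic spectra, form the full subcategory of $\SH(k)$ on the objects $Y$ with $Y\cong\X\wedge Y$. For such $Y$ and any $Z$ we have $[Z,Y]=[\X\wedge Z,Y]$.

\begin{rem}\label{thom}
Let $f:P\to\mathrm{Spec}(k)$ be smooth and anisotropic. Then $Q\times P\to P$ has a section, so $f^*\X=0$. By the projection formula for $f_\#$, we get $\X\wedge\Sigma^\infty\Th(N)=0$ for every vector bundle $N$ on $P$.
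\end{rem}

For a finite set $I$ of non-negative integers, consider the bidegree
$$d_I=\sum_{i\in I}(2^{i+1}-1,2^i-1).$$
These bidegrees are pairwise distinct, since the two coordinates of $d_I$ differ by $\sum_{i\in I}2^i$. We need only the additive part of Vishik's computation.

\begin{thm}[Vishik]\label{vis}
The ring $\pi_{**}(\X\wedge\hz)$ is an exterior algebra over $\F$ with one generator in each bidegree $d_{\{i\}}$, $i\geq0$. In particular, it is additively $\bigoplus_I\Sigma^{d_I}\F$.
\end{thm}
\begin{proof}
This is \cite[Theorem 3.7]{V}. That paper has a standing assumption of characteristic zero. We take the result as an input in the same form as \cite{T2} does, namely for $\mathrm{char}(k)\neq2$.
\end{proof}

Let $\C$ be the localising subcategory of $\SH(k)$ generated by the spectra $\Sigma^{p,q}\X$. These are compact generators of $\C$ and corepresent $\pi_{**}$. Thus $\C$ is presentable, and $\pi_{**}$ detects zero objects of $\C$ and commutes with sums and filtered colimits. Smashing with a cellular spectrum preserves $\C$.

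For a homotopy ring spectrum $A$, let $\overline A$ be the fibre of the unit $\s\to A$. The $A$-nilpotent completion of $Y$ is
$$Y^\wedge_A=\hl_s\,\Cone(\overline A^{\wedge s}\wedge Y\to Y).$$
The $s$-th cone is a finite extension of the spectra $\overline A^{\wedge j}\wedge A\wedge Y$ with $0\le j<s$.

\begin{dfn}\label{dc}
An object $Y$ of $\C$ is $A$-complete if $Y\to Y^\wedge_A$ is an isomorphism on $\pi_{**}$, that is, if $\pi_{**}(\hl_s\overline A^{\wedge s}\wedge Y)=0$. We write $\X\mo^b_{cell,\hz}$ for the full subcategory of $\C$ on the $\hz$-complete objects $Y$ with $\mbp_{[n]}(Y)=0$ for all but finitely many $n$. The non-negative and non-positive parts of the $t$-structure in Theorem \ref{intro} are defined by the vanishing of $\mbp_{[n]}$ for $n<0$ and for $n>0$ respectively.
\end{dfn}

\begin{rem}
A limit in $\SH(k)$ of cellular spectra need not be cellular, and testing on $\pi_{**}$ amounts to forming the completion inside $\C$. This is the sense in which completeness is used in \cite{T2}: Lemma 8.9 there treats $\X^\wedge_{\hz}$ as a cellular object, and Lemma 8.10 verifies completeness on homotopy groups. We make no claim about the cellularity of the limit formed in $\SH(k)$.
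\end{rem}

\section{The isotropic Brown-Peterson spectrum}

In this section we study $E=\X\wedge\mbp$, which we regard only as a homotopy commutative ring spectrum. Let $L$ be the Lazard ring, mapped to $\pi_{2*,*}(\mgl)$ by the formal group law of $\mgl$. Let $h:L\to\F[b_1,b_2,\dots]$ classify the law obtained from the additive one by the universal strict change of coordinate. We first collect the standard facts about $\mbp$ that we need. They hold over every field of characteristic different from 2.

\begin{thm}\label{std}
\begin{enumerate}
\item The spectrum $\mbp$ is cellular, and there are maps of homotopy commutative ring spectra $\mbp\to\mgl_{(2)}\to\mbp$ whose composite is the identity.
\item There is a map of Hopf algebroids $(\bp_*,\bp_*\bp)\to(\mbp_{**},\mbp_{**}\mbp)$ sending degree $2q$ to bidegree $(2q,q)$. The monomials in the usual generators $t_i\in\bp_{2^{i+1}-2}\bp$ give a basis of $\mbp_{**}\mbp$ over $\mbp_{**}$.
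\item (Hopkins-Morel-Hoyois) There are elements $v_i\in\ker(h)$ of degree $2^i-1$, with $v_0=2$, and an $\mgl$-module structure on $\mbp$, such that $\hz$ is the colimit of the iterated cones $\mbp/(v_0,\dots,v_i)$.
\end{enumerate}
\end{thm}
\begin{proof}
For (1) see \cite[Section 5]{Ve} and \cite{DI1}. For (2) see \cite[Sections 6 and 9]{NSO}. For (3) see \cite[Remark 6.20 and Theorem 7.12]{H}, and also \cite[Section 3]{BH}.
\end{proof}

The next lemma is the one place where we work with anisotropic varieties.

\begin{lem}\label{two}
The formal group law of $R=\X\wedge\mgl$ satisfies $[2](x)=0$. Consequently, every $v_i$, $i\geq 0$, maps to zero in $\pi_{**}(R)$.
\end{lem}
\begin{proof}
For $n\geq1$, let $P\subset\mathbb P^n$ be the smooth quadric $u_1y_1^2+\dots+u_{n+1}y_{n+1}^2=0$. It has no rational point: if the $y_i$ are polynomials in the $u_j$, then the non-zero terms $u_iy_i^2$ have distinct leading monomials. An anisotropic quadratic form stays anisotropic over extensions of odd degree \cite{Sp}, so $P$ is an anisotropic variety.

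Put $U=\mathbb P^n\setminus P$. By homotopy purity \cite{MV}, $\mathbb P^n/U$ is the Thom space of the normal bundle of $P$. Remark \ref{thom} then shows that restriction
$$R^{**}[x]/(x^{n+1})=R^{**}(\mathbb P^n)\longrightarrow R^{**}(U),\qquad x=c_1(\mathcal O(1)),$$
is an isomorphism. The equation of $P$ trivialises $\mathcal O(2)$ on $U$. Hence $[2](x)=c_1(\mathcal O(2))$ vanishes modulo $x^{n+1}$ for every $n$.

In particular, $2=0$ in $\pi_{**}(R)$. By a theorem of Lazard, a formal group law over an $\F$-algebra with $[2](x)=0$ is strictly isomorphic to the additive law (see \cite{Q}, or combine \cite[A2.1.18 and A2.2.4]{Ra}). So $L\to\pi_{2*,*}(R)$ factors through $h$, and it kills the $v_i$.
\end{proof}

We can now recover \cite[Theorems 6.6 and 6.7]{T2}. The splitting in the first part is obtained as in \cite[Section 3]{T3}.

\begin{thm}\label{coef}
\begin{enumerate}
\item There is an equivalence $\X\wedge\hz\cong\bigvee_I\Sigma^{d_I}E$.
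\item The ring $\pi_{**}(E)$ is $\F$, in bidegree $(0,0)$.
\item The Hopf algebra $\pi_{**}(E\wedge E)$ is $\A_*$, with $\A_q$ placed in bidegree $(2q,q)$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By Lemma \ref{two}, multiplication by $v_i$ is null on every $R$-module $M$. So $M\to M/v_i$ is the inclusion of the first summand of $M\vee\Sigma^{d_{\{i\}}}M$. Apply this to $M=E/(v_0,\dots,v_{i-1})$ for each $i$, pass to the colimit, and use Theorem \ref{std}(3).

(2) By (1), we have $\pi_{**}(\X\wedge\hz)\cong\bigoplus_I\Sigma^{d_I}\pi_{**}(E)$. This is non-zero, so $1\neq0$ in $\pi_{**}(E)$. By Theorem \ref{vis}, the subspace $\bigoplus_I\Sigma^{d_I}\F\cdot1$ has the same finite dimension as the whole in each bidegree. Therefore $\pi_{**}(E)=\F\cdot 1$.

(3) By Theorem \ref{std}(2), the monomials in the $t_i$ define a map from a wedge of shifts of $\mbp$ to $\mbp\wedge\mbp$ which is an isomorphism on $\pi_{**}$. Both sides are cellular, so it is an equivalence. Smashing with $\X$ and using (2), we get an isomorphism of Hopf algebras
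$$\pi_{**}(E\wedge E)\cong\F\otimes_{\bp_*}\bp_*\bp=\F[t_1,t_2,\dots].$$
The formal group law of $\bp$ becomes additive over $\F$, so the coproduct formula \cite[A2.1.27]{Ra} reduces to $\Delta(t_n)=\sum_{i+j=n}t_i\otimes t_j^{2^i}$, with $t_0=1$. This is the presentation of $\A_*$ by the conjugates of Milnor's generators.
\end{proof}

The splitting lets us replace $\hz$ by $\mbp$ in Definition \ref{dc}. The double limit in the proof comes from \cite[Section 7.3]{DI2} and is also used in \cite{T2}.

\begin{cor}\label{same}
An object $Y$ of $\C$ is $\hz$-complete if and only if it is $\mbp$-complete.
\end{cor}
\begin{proof}
Let $A$ and $B$ be $\hz$ and $\mbp$, in either order. The map $\overline A\wedge A\to A$ is null, because $A\to A\wedge A$ has a retraction. If $Z$ is isotropic, Theorem \ref{coef}(1) shows that $B\wedge Z$ is a retract of a spectrum of the form $A\wedge Z'$. So the tower $\overline A^{\wedge s}\wedge B\wedge Z$ has null transition maps, and its limit is zero.

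The cone of $\overline B^{\wedge t}\wedge Y\to Y$ is a finite extension of such spectra $B\wedge Z$. Hence
$$\hl_s\,\overline A^{\wedge s}\wedge\overline B^{\wedge t}\wedge Y\longrightarrow\hl_s\,\overline A^{\wedge s}\wedge Y$$
is an equivalence for every $t$. The target is therefore the limit over both $s$ and $t$, which is symmetric in $A$ and $B$.
\end{proof}

From now on we simply say complete. For $Y$ in $\C$ we have $\mbp\wedge Y\cong E\wedge Y$, and the wedge decomposition of $E\wedge E$ gives $\pi_{**}(E\wedge E\wedge Y)\cong\A_*\otimes\mbp_{**}(Y)$. So $\mbp_{**}(Y)$ is a left $\A_*$-comodule in the usual way. Since $\A_*$ lies in Chow-Novikov degree 0, each $\mbp_{[n]}(Y)$ is an object of $\A_*\com_*$.

Let $V$ be a graded $\F$-vector space with a basis in degrees $q_\alpha$, and put
$$E(V)=\bigvee_\alpha\Sigma^{2q_\alpha,q_\alpha}E\in\C.$$
By Theorem \ref{coef}, the homotopy of $E(V)$ is $V$ and its $\mbp$-homology is the cofree comodule $\A_*\otimes V$. Both lie in Chow-Novikov degree 0. The following lemma plays the role of \cite[Lemma 8.2]{T2}.

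\begin{lem}\label{cofree}
For every $Y$ in $\C$, the functor $\mbp_{[0]}$ induces an isomorphism
$$[Y,E(V)]\xrightarrow{\cong}\Hom_{\A_*}(\mbp_{[0]}(Y),\A_*\otimes V)=\Hom_{\F}(\mbp_{[0]}(Y),V).$$
\end{lem}
\begin{proof}
The outer terms are cohomological functors of $Y$ that turn sums into products. So it suffices to consider $Y=\Sigma^{p,q}\X$. If $p\neq2q$, both vanish. If $p=2q$, both are $V_q$, and the map is the identity because the counit of $\A_*$ sends $1$ to $1$.
\end{proof}

\section{The Chow $t$-structure and completeness}

Let $\C_{\geq0}$ be the subcategory of $\C$ generated under colimits and extensions by the spectra $\Sigma^{2q,q}\X$, $q\in\Z$. Any set of objects in a presentable stable $\infty$-category generates in this way the non-negative part of a $t$-structure \cite[Proposition 1.4.4.11]{Lu}. Testing orthogonality on the generators gives
$$\C_{\leq n}=\{Y\in\C:\ \pi_{[i]}(Y)=0\text{ for all }i>n\}.$$
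In particular, $\C_{\leq n}$ is closed under extensions, retracts, sums and filtered colimits, and $\bigcap_n\C_{\leq n}=0$.

Our aim is to describe this $t$-structure through $\mbp$-homology. The key is the cell structure of $\mgl$ (compare \cite[Theorem A.1]{BKWX}), taken relative to the bottom cell.

\begin{lem}\label{flat}
If $Y\in\C_{\leq n}$, then $\overline{\mbp}\wedge Y\in\C_{\leq n-1}$ and $\mbp\wedge Y\in\C_{\leq n}$.
\end{lem}
\begin{proof}
The spectrum $\mgl$ is a filtered colimit, under $\s$, of spectra $T=\Sigma^{-2r,-r}\Sigma^\infty\Th(\gamma)$. Here $\gamma$ is the tautological bundle, of rank $r$, on a finite Grassmannian $G$, and $\s\to T$ is the inclusion of the fibre over a rational point. Choose a Schubert decomposition of $G$ whose open cell $U_0$ contains this point. Adding the other cells in order of non-increasing dimension gives open subsets $U_0\subset U_1\subset\dots\subset U_m=G$, where $U_j\setminus U_{j-1}$ is an affine space, closed in $U_j$.

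The map $\s\to\Sigma^{-2r,-r}\Sigma^\infty\Th(\gamma|_{U_0})$ is an equivalence. By homotopy purity, $\Th(\gamma|_{U_j})/\Th(\gamma|_{U_{j-1}})$ is the Thom space of a vector bundle on an affine space, hence a sphere of bidegree $(2q,q)$ for some $q$. Thus $\Cone(\s\to T)$ is a finite extension of spheres $\Sigma^{2q,q}\s$. Smashing with such a sphere preserves $\C_{\leq n}$. Taking extensions and then the filtered colimit, we find that
$$\Cone(Y\to\mgl\wedge Y)\in\C_{\leq n}.$$

Since $2=0$ in $\pi_{0,0}(R)$, the $R$-module $\mgl\wedge Y$ coincides with $\mgl_{(2)}\wedge Y$. By Theorem \ref{std}(1), the cone of $Y\to\mbp\wedge Y$ is then a retract of the cone above, so it lies in $\C_{\leq n}$. This cone is $\Sigma^{1,0}\overline{\mbp}\wedge Y$, which gives the first claim. The second follows because $\C_{\leq n}$ is closed under extensions.
\end{proof}

The next proposition takes the place of the Adams-Novikov spectral sequence.

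\begin{prop}\label{tstr}
Let $Y$ be an object of $\C$.
\begin{enumerate}
\item $Y\in\C_{\leq n}$ if and only if $Y$ is complete and $\mbp_{[i]}(Y)=0$ for $i>n$.
\item $Y\in\C_{\geq n}$ if and only if $\mbp_{[i]}(Y)=0$ for $i<n$.
\end{enumerate}
Consequently, $\X\mo^b_{cell,\hz}$ is the subcategory of bounded objects of $\C$, and the induced $t$-structure on it is the one of Definition \ref{dc}.
\end{prop}
\begin{proof}
(1) Let $Y\in\C_{\leq n}$. By Lemma \ref{flat}, $\mbp\wedge Y\in\C_{\leq n}$, which is the required vanishing. The same lemma gives $\overline{\mbp}^{\wedge s}\wedge Y\in\C_{\leq n-s}$. In each bidegree, the homotopy groups of this tower are thus eventually zero. By the Milnor exact sequence, $Y$ is complete.

Conversely, suppose that $Y$ is complete and $\mbp\wedge Y\in\C_{\leq n}$. By Lemma \ref{flat}, all the spectra $\overline{\mbp}^{\wedge j}\wedge\mbp\wedge Y$ lie in $\C_{\leq n}$. Hence so do the terms of the tower defining $Y^\wedge_{\mbp}$. The Milnor sequence gives $\pi_{[i]}(Y)=\pi_{[i]}(Y^\wedge_{\mbp})=0$ for $i>n$.

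(2) We may take $n=0$. The vanishing of $\mbp_{[i]}$ for $i<0$ is preserved by extensions, sums and cones, hence by all colimits. It holds for $\Sigma^{2q,q}\X$ by Theorem \ref{coef}(2), so it holds on $\C_{\geq0}$.

Conversely, suppose that it holds for $Y$, and consider the triangle $\tau_{\geq0}Y\to Y\to Z$ with $Z\in\C_{\leq-1}$. The long exact sequence gives $\mbp_{[i]}(Z)=0$ for $i<0$. By (1), $Z$ is complete and $\mbp_{[i]}(Z)=0$ for $i\geq0$ as well. By (1) again, $Z\in\bigcap_m\C_{\leq m}=0$. Hence $Y\in\C_{\geq0}$.
\end{proof}

\section{The derived category of comodules}

It remains to identify the heart $\C^\heartsuit$ and to pass to derived categories. The first step corresponds to \cite[Proposition 8.11]{T2}. Since kernels are already available, it reduces to the usual descent argument for abelian categories.

\begin{prop}\label{heart}
The functor $\mbp_{[0]}:\C^\heartsuit\to\A_*\com_*$ is an equivalence.
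\end{prop}
\begin{proof}
By Proposition \ref{tstr}, the functors $\mbp_{[i]}$ with $i\neq0$ vanish on $\C^\heartsuit$, so $\mbp_{[0]}$ is exact there. An object of $\C^\heartsuit$ killed by $\mbp_{[0]}$ lies in $\C_{\geq1}$, so it is zero. Hence $\mbp_{[0]}$ reflects monomorphisms. Each $E(V)$ belongs to $\C^\heartsuit$, because its homotopy and its $\mbp$-homology lie in Chow-Novikov degree 0.

Let $Y\in\C^\heartsuit$, and let $V$ be the graded vector space underlying $\mbp_{[0]}(Y)$. The coaction $\mbp_{[0]}(Y)\to\A_*\otimes V$ is an injective map of comodules. By Lemma \ref{cofree}, it comes from a map $Y\to E(V)$, which must be a monomorphism. Treating the cokernel in the same way, we get an exact sequence
$$0\to Y\to E(V)\to E(W)$$
in $\C^\heartsuit$. For $X\in\C^\heartsuit$, consider the map of left exact functors
$$[X,-]\longrightarrow\Hom_{\A_*}(\mbp_{[0]}(X),\mbp_{[0]}(-)).$$
It is bijective on $E(V)$ and $E(W)$ by Lemma \ref{cofree}, hence on $Y$. So $\mbp_{[0]}$ is fully faithful.

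Every comodule $M$ is the kernel of a map of cofree comodules $\A_*\otimes V\to\A_*\otimes W$. By Lemma \ref{cofree}, this map is induced by some $g:E(V)\to E(W)$. Exactness gives $M\cong\mbp_{[0]}(\ker g)$.
\end{proof}

For the second step we recall Lurie's criterion. As usual, $\D^+$ denotes the derived $\infty$-category of complexes whose homology vanishes in large homological degrees.

\begin{prop}[Lurie]\label{lurie}
Let $\T$ be a stable $\infty$-category with countable sums and a $t$-structure. Assume that:
\begin{enumerate}
\item $\T_{\leq0}$ is closed under countable sums and $\bigcap_n\T_{\leq n}=0$;
\item $\T^\heartsuit$ has enough injectives;
\item $[\Sigma^{-i}X,J]=0$ for all $i>0$ and all $X,J\in\T^\heartsuit$ with $J$ injective.
\end{enumerate}
Then the inclusion of the heart extends to a $t$-exact equivalence $\D^+(\T^\heartsuit)\to\bigcup_n\T_{\leq n}$.
\end{prop}
\begin{proof}
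Apply \cite[Propositions 1.2.1.19 and 1.3.3.7]{Lu} to $\T^{op}$. The first shows that (1) makes the $t$-structure on $\T$ right complete, and the second gives the equivalence.
\end{proof}

We can now prove Theorem \ref{intro}. A version with a bound on one side only comes at no extra cost.

\begin{thm}\label{main}
There is a $t$-exact equivalence from $\D^+(\A_*\com_*)$ to the $\infty$-category of $\hz$-complete cellular $\X$-modules $Y$ with $\mbp_{[n]}(Y)=0$ for $n\gg0$. It restricts to a $t$-exact equivalence of stable $\infty$-categories
$$\D^b(\A_*\com_*)\xrightarrow{\cong}\X\mo^b_{cell,\hz}.$$
\end{thm}
\begin{proof}
We apply Proposition \ref{lurie} to $\C$. Condition (1) was noted at the beginning of Section 5. Cofree comodules are injective and every comodule embeds in one. By Proposition \ref{heart}, the heart therefore has enough injectives, and each of them is a retract of some $E(V)$. For $X\in\C^\heartsuit$ and $i>0$, Lemma \ref{cofree} and Proposition \ref{tstr} give
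$$[\Sigma^{-i,0}X,E(V)]\cong\Hom_{\F}(\mbp_{[i]}(X),V)=0,$$
which is condition (3). We obtain a $t$-exact equivalence
$$\D^+(\A_*\com_*)\cong\D^+(\C^\heartsuit)\xrightarrow{\cong}\bigcup_n\C_{\leq n}.$$
It restricts to an equivalence between the bounded objects on the two sides. Proposition \ref{tstr} identifies both targets with the categories in the statement.
\end{proof}

\end{document}
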